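\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,float,enumerate,parskip}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{Ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wto}{\overset{w}{\longrightarrow}}
\newcommand{\pto}{\overset{p}{\longrightarrow}}

\title{A Short Proof of the Least Squares Limit Theorem\\
for Mildly Integrated Affine Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Anne, Lu, Yu and Zhou showed that the least squares
estimator of a mildly integrated affine process is asymptotically normal on
the stationary side of the unit root, and that on the explosive side the slope
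estimator is mixed normal while the intercept estimator is inconsistent. We
give a short, self-contained proof of the whole theorem. Both regimes follow
from two computations with the affine transform: a telescoping sum, which
produces a gamma law, and a bounded martingale, which produces a normal law.
The proof needs no diffusion limit, invariant distribution or mixing rate. It
also lowers the moment requirement from order $p>3$ to order $3$ in the
stationary case and to any order $p>2$ in the explosive case.

\section{Introduction}

Affine processes are a standard model for persistent series that cannot be
negative, such as event counts and interest rates. They include Galton--Watson
processes with immigration, Poisson autoregressions and autoregressive gamma
processes. Their conditional variance is affine in the current level, and near
a unit root this changes the behavior of the ordinary least squares (OLS)
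estimator.

For count processes, estimation at an exact unit root is studied by
\citet{wei1990} and \citet{lu2026}, and the local-to-unity case by
\citet{sriram1994} and \citet{barreto2024}. The work closest to ours is
\citet{anne2026}. They consider general affine processes that are mildly
integrated in the sense of \citet{phillips2007}, so that the slope is
$1\pm1/k_n$ with $k_n\to\infty$ and $k_n=o(n)$. Their main result, Theorem~4,
gives the limit law of the OLS estimator for both signs. Theirs is the only
proof we know. On the stationary side, it passes through a Cox--Ingersoll--Ross
(CIR) diffusion limit, the invariant laws of the discrete chains and a
geometric covariance bound. On the explosive side, it uses a separate Riccati
calculation and a stable martingale central limit theorem (CLT).

This paper proves the same theorem more simply, by means of three
observations. First, the law of the process is needed only at a single distant
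date. One telescoping sum shows that this law is nearly gamma, for both signs
and from a wide range of starting points. This yields both the stationary law
of large numbers and the explosive limit. Second, the conditional
characteristic function of each innovation is explicit, so normality of the
score can be read off without Rosenthal's inequality or a Lindeberg truncation.
Third, the random scale of an explosive path is already known at the middle of
the sample. By conditioning on that date, the same normal approximation serves
both regimes.

The underlying ideas are classical. Gamma limits for nearly critical branching
processes with immigration go back to \citet{quine1969} and
\citet{fahady1971}. They are usually obtained by iterating the transform and
approximating it by a linear fractional map; see \citet{gonzalez2019} for a
recent instance. Our telescoping sum is a compact form of that calculation.
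Dividing by a product of conditional characteristic functions is the device
behind the principle of conditioning \citep{jakubowski1986}, and mixed limits
are treated by \citet{eagleson1975}. The separate roles of early and late
observations are familiar from explosive linear autoregressions
\citep{anderson1959,phillips2007}. From \citet{anne2026} we keep the rescaled
normal equations and the use of Doob's inequality for the discounted process.
Our contribution is the reduction of the whole theorem to these few steps, each
of which we prove in full.

Section~\ref{sec:setting} gives the model. Section~\ref{sec:prob} states the
probabilistic results, and Section~\ref{sec:inference} states the theorem and
compares the two proofs. Section~\ref{sec:conclusion} contains closing
remarks. The proofs are in Appendix~A.

\section{The setting}
\label{sec:setting}

\subsection{Affine processes}

For each $n$, let $(X_t)_{t\ge0}$ be a time-homogeneous Markov chain on
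$\{0,1,2,\dots\}$, $[0,\infty)$ or $(0,\infty)$, with natural filtration
$(\F_t)$, such that
\begin{equation}
\label{affine}
\E[e^{-uX_t}\mid\F_{t-1}]=e^{-a_n(u)X_{t-1}-b_n(u)},\qquad u\ge0 .
\end{equation}
Here $e^{-a_n}$ is the Laplace transform (LT) of a variable $\xi_n\ge0$ with
mean $\alpha_n$ and variance $\beta_n$, and $e^{-b_n}$ is the LT of a variable
$\eta_n\ge0$ with mean $\mu_n$ and variance $\delta_n$. By \eqref{affine},
each conditional cumulant of $X_t$ equals $X_{t-1}$ times that of $\xi_n$,
plus that of $\eta_n$, whenever these two exist. In particular, the innovation
$W_t=X_t-\alpha_nX_{t-1}-\mu_n$ satisfies
\[
\E[W_t\mid\F_{t-1}]=0,\qquad
V_t:=\E[W_t^2\mid\F_{t-1}]=\beta_nX_{t-1}+\delta_n .
\]

\subsection{Mildly integrated affine processes}

The next three assumptions are in force everywhere below.

\begin{Ass}
\label{ass:coef}
We have $\beta_n\to\sigma^2>0$, $\mu_n\to\mu>0$ and $\delta_n\to\delta>0$.
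\end{Ass}

\begin{Ass}[Mild integration]
\label{ass:mild}
We have $\alpha_n=1+\gamma/k_n$ with $\gamma\in\{-1,1\}$, $k_n\to\infty$ and
$k_n/n\to0$. The initial value is nonrandom and satisfies $X_0=o(k_n)$.
\end{Ass}

\begin{Ass}[Moments]
\label{ass:mom}
For some $p>2$, $\sup_n\E[\xi_n^p+\eta_n^p]<\infty$.
\end{Ass}

With $p>3$, these are the hypotheses of Theorem~4 in \citet{anne2026}. As
there, any other $\gamma\neq0$ is reduced to $\pm1$ by rescaling
$k_n$.\footnote{Theorem~\ref{main} holds for every nonrandom sequence
$X_0=o(k_n)$, so conditioning on $X_0$ extends it to $X_0=o_p(k_n)$.}

\subsection{Ordinary Least Squares estimator}

Let $(\hat\alpha_n,\hat\mu_n)$ be the OLS coefficients in the regression of
$X_t$ on $(X_{t-1},1)$, $t=1,\dots,n$, with any measurable choice if they are
not unique. To treat the regimes together, we use the level $h_n$ and the
effective sample size $N_n$ of Table~\ref{tab:scales}.

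\begin{table}[H]
\centering
\caption{Normalizations in the two regimes.}
\label{tab:scales}
\begin{tabular}{lccc}
\toprule
Regime & $h_n$ & $N_n$ & Rate $\sqrt{N_nh_n}$ of $\hat\alpha_n$\\
\midrule
Mildly stationary, $\gamma=-1$ & $k_n$ & $n$ & $\sqrt{nk_n}$\\
Mildly explosive, $\gamma=1$ & $k_n\alpha_n^n$ & $k_n$ & $k_n\alpha_n^{n/2}$\\
\bottomrule
\end{tabular}
\end{table}

Define the rescaled process, its power sums and the score by
\[
Y_t=\frac{X_t}{h_n},\qquad
A_j=\frac1{N_n}\sum_{t=1}^nY_{t-1}^j,\qquad
d_n=\frac1{\sqrt{N_nh_n}}\sum_{t=1}^n
\begin{bmatrix}Y_{t-1}\\1\end{bmatrix}W_t ,
\]
so that $A_0=n/N_n$. The normal equations then read
\begin{equation}
\label{normal}
\begin{bmatrix}A_2&A_1\\A_1&A_0\end{bmatrix}
\begin{bmatrix}\sqrt{N_nh_n}\,(\hat\alpha_n-\alpha_n)\\
\sqrt{N_n/h_n}\,(\hat\mu_n-\mu_n)\end{bmatrix}=d_n .
\end{equation}

\section{Probabilistic properties under mild integration}
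\label{sec:prob}

\subsection{One gamma limit for both regimes}

Put $s=\sigma^2/2$, and let $Z$ be gamma distributed with shape $\mu/s$ and
scale $s$. Thus
\begin{equation}
\label{gamma}
\E[e^{-\lambda Z}]=(1+s\lambda)^{-\mu/s},\qquad
\E[Z^j]=\mu(\mu+s)\cdots(\mu+(j-1)s).
\end{equation}
Write $c_\ell=\sum_{i=0}^{\ell-1}\alpha_n^i=k_n|\alpha_n^\ell-1|$, with
$c_0=0$.

\begin{prop}
\label{prop:gamma}
Let $\ell=\ell_n$ be integers with $\ell/k_n\to\infty$. In place of the
initial value in Assumption~\ref{ass:mild}, start the chain from any states
$x_n$ such that $\alpha_n^\ell x_n/c_\ell\to0$. Then $X_\ell/c_\ell\wto Z$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:gamma}.
\end{proof}

For $\gamma=-1$ we use this with $\ell\approx\sqrt{nk_n}$. It then says that
the chain forgets its past within a vanishing fraction of the sample. For
$\gamma=1$ we use it with $\ell\approx n/2$, where it identifies the random
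scale of the path. These two choices give the limits of the power sums.

\begin{prop}
\label{prop:sums}
Let $j\in\{1,2,3\}$.
\begin{enumerate}[a)]
\item If $\gamma=-1$ and $p\ge3$, then $A_j\to\E[Z^j]$ in $L^1$.
\item If $\gamma=1$, put $m=\lfloor n/2\rfloor$ and
$Z_n=X_m/(k_n\alpha_n^m)$. Then $Z_n\wto Z$ and $A_j=Z_n^j/j+o_p(1)$. The
terms with $t\le m$ contribute $o_p(1)$ to $A_j$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:sums}.
\end{proof}

\subsection{One normal approximation for both regimes}

A sum of innovations with small weights is nearly Gaussian, provided that its
variance is nearly known when the summation starts.

\begin{prop}
\label{prop:clt}
Let $m=m_n\in\{0,\dots,n-1\}$. For each $n$, let $Q_n\ge0$ be
$\F_m$-measurable, and let $v_t$, $m<t\le n$, be real and
$\F_{t-1}$-measurable. If
\[
Q_n=O_p(1),\qquad \max_{m<t\le n}|v_t|\pto0,\qquad
\sum_{t=m+1}^nv_t^2V_t-Q_n\pto0,
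\]
then
\[
\E\Big[\exp\Big(\mathrm{i}\sum_{t=m+1}^nv_tW_t\Big)\Bigm|\F_m\Big]
-e^{-Q_n/2}\longrightarrow0\quad\text{in }L^1 .
\]
\end{prop}
\begin{proof}
See Appendix~\ref{app:clt}.
\end{proof}

\section{Inference under mild integration}
\label{sec:inference}

\subsection{Large sample theory for the OLS estimator}

\begin{theo}
\label{main}
Let Assumptions~\ref{ass:coef}--\ref{ass:mom} hold, and let $Z$ be as in
\eqref{gamma}.
\begin{enumerate}[a)]
\item If $\gamma=-1$ and $p\ge3$, then
\[
\begin{bmatrix}\sqrt{nk_n}\,(\hat\alpha_n-\alpha_n)\\
\sqrt{n/k_n}\,(\hat\mu_n-\mu_n)\end{bmatrix}
\wto\mathcal N(0,\Omega^{-1}\Sigma\Omega^{-1}),
\]
where
\[
\Omega=\begin{bmatrix}\E[Z^2]&\E[Z]\\ \E[Z]&1\end{bmatrix},\qquad
\Sigma=\sigma^2\begin{bmatrix}\E[Z^3]&\E[Z^2]\\ \E[Z^2]&\E[Z]\end{bmatrix}.
\]
Both estimators are therefore consistent. The first coordinate of the limit
has variance $2(\sigma^2/\mu+1)$.
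\item If $\gamma=1$, then $\rho_n:=k_n\alpha_n^{n/2}/n\to\infty$ and
\[
\begin{bmatrix}k_n\alpha_n^{n/2}(\hat\alpha_n-\alpha_n)\\
(\hat\mu_n-\mu_n)/\rho_n\end{bmatrix}
\wto\frac{\sigma}{\sqrt3}
\begin{bmatrix}2Z^{-1/2}G_1\\ Z^{1/2}G_2\end{bmatrix},
\]
where $(G_1,G_2)$ is a centered Gaussian vector, independent of $Z$, with unit
variances and correlation $-1/2$. Moreover, $|\hat\mu_n-\mu_n|\pto\infty$ and
$\V(\hat\mu_n-\mu_n)\to\infty$.\footnote{A variable that is not square
integrable is given variance $+\infty$.}
\end{enumerate}
\end{theo}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The variables denoted $\Upsilon_\infty$ and $Z$ by \citet{anne2026} both have
the gamma law \eqref{gamma}. Theorem~\ref{main} therefore contains their
Theorem~4, for all three state spaces and with no further restriction on
$k_n$.

\subsection{Comparison with the original proof}

\paragraph{The mildly stationary case.}
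The law of large numbers of \citet[Lemma~2]{anne2026} rests on a functional
CIR limit, which comes from a diffusion approximation theorem and a well-posed
martingale problem. It also uses existence, uniqueness and convergence of the
invariant laws, a uniform bound on their moments of order $p>3$, a geometric
covariance bound, and a comparison of the given chain with its stationary
version. Here Proposition~\ref{prop:gamma}, a variance computation for bounded
functions and the recursion for the first three moments replace all of these.
For the score, their Lemma~3 verifies a Lindeberg condition through
Rosenthal's inequality and a truncation of the state. The corresponding
condition here is $\max_t|v_t|\pto0$, which takes one line; see
\eqref{weights}.

\paragraph{The mildly explosive case.}
The Riccati calculation invoked in their Lemma~4 is carried out in
Proposition~\ref{prop:gamma}, which the two regimes now share. One split of
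the sample replaces the double limit over terminal windows. Their lemma then
appeals to a stable martingale CLT, with conditional variances that converge
in distribution. The usual form of that theorem asks for convergence in
probability and nested $\sigma$-fields \citep[Corollary~3.1]{hall1980}, so it
needs an additional argument for this triangular array. Conditioning on
$\F_{\lfloor n/2\rfloor}$ in Proposition~\ref{prop:clt} gives the independence
of $Z$ and $(G_1,G_2)$ directly.

\section{Conclusion}
\label{sec:conclusion}

The OLS theory of mildly integrated affine processes comes from a second-order
expansion of $a_n$ and $b_n$ at the origin. On the real axis the expansion
gives the gamma law, and on the imaginary axis it gives the normal law. Third
moments are used only to control $A_3$ in the stationary case. The argument
does not give the functional CIR limit of \citet{anne2026}, which is of
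separate interest and underlies their local-to-unity results.

\appendix
\section{Appendix}

We drop the index $n$ from $a_n,b_n,\alpha_n,k_n,h_n,N_n$ and take $n$ large.
Constants $C$ do not depend on $n$ or $t$. Lowering $p$ if necessary, we
assume $2<p\le3$.

For $\operatorname{Re}z\ge0$, Taylor's formula gives
$|e^{-z}-1+z-z^2/2|\le\min(|z|^2,|z|^3)\le|z|^p$. Apply this to $z\xi_n$ and
$z\eta_n$, take expectations, and take principal logarithms. On a half-disc
$H=\{\operatorname{Re}z\ge0,\ |z|\le\varepsilon\}$ that does not depend on
$n$, we obtain
\begin{equation}
\label{expansion}
a(z)=\alpha z-\tfrac12\beta_nz^2+O(|z|^p),\qquad
b(z)=\mu_nz-\tfrac12\delta_nz^2+O(|z|^p),
\end{equation}
uniformly in $n$. Identity \eqref{affine} holds for all $u\in H$, because its
two sides are continuous on $H$, analytic in the interior, and equal on
$(0,\varepsilon)$.

\subsection{Proof of Proposition~\ref{prop:gamma}}
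\label{app:gamma}

Fix $\lambda>0$, and set $u_0=\lambda/c_\ell$ and $u_{i+1}=a(u_i)$. By
\eqref{affine}, applied $\ell$ times,
\[
-\log\E[e^{-\lambda X_\ell/c_\ell}]=x_nu_\ell+\sum_{i=0}^{\ell-1}b(u_i).
\]
Jensen's inequality gives $a(u)\le\alpha u$, so
$0<u_i\le\lambda\alpha^i/c_\ell$. In particular, $x_nu_\ell\to0$. Since
$\ell/k\to\infty$, we have $c_\ell\sim k\max(1,\alpha^\ell)$, and hence
$\max_{i\le\ell}u_i=O(1/k)$. By \eqref{expansion}, uniformly in $i<\ell$,
\[
b(u_i)=(\mu+o(1))\,u_i,\qquad
\alpha u_i-u_{i+1}=(s+o(1))\,u_iu_{i+1}.
\]
Now put $g_i=1+s\,c_{\ell-i}\,u_i$, so that $g_0=1+s\lambda$ and $g_\ell=1$.
As $c_{\ell-i}=1+\alpha c_{\ell-i-1}$,
\[
g_i-g_{i+1}=su_i+s\,c_{\ell-i-1}(\alpha u_i-u_{i+1})
=(s+o(1))\,u_i\,g_{i+1}.
\]
Therefore $b(u_i)=(\mu/s+o(1))\log(g_i/g_{i+1})$, uniformly in $i<\ell$. The
logarithms are positive and their sum telescopes, so
\[
\sum_{i=0}^{\ell-1}b(u_i)\longrightarrow\frac\mu s\log(1+s\lambda).
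\]
The LT of $X_\ell/c_\ell$ thus converges to that of $Z$. \qed

\subsection{Proof of Proposition~\ref{prop:sums}}
\label{app:sums}

\paragraph{Part a).}
We first treat bounded functions. Take $\ell=\lceil\sqrt{nk}\,\rceil$, so that
$\ell/k\to\infty$, $\ell/n\to0$, $\alpha^\ell\to0$ and $c_\ell\sim k$. Let $f$
be bounded and continuous, and put $\bar f=f-\E[f(Z)]$.
Proposition~\ref{prop:gamma} applies to every sequence of states
$x_n\le k\alpha^{-\ell/2}$, so
\[
\sup_{x\le k\alpha^{-\ell/2}}\big|\E[\bar f(Y_\ell)\mid X_0=x]\big|
\longrightarrow0 .
\]
Also $\E[X_t]=\alpha^tX_0+\mu_nc_t\le Ck$, which gives
$\PP(X_t>k\alpha^{-\ell/2})\le C\alpha^{\ell/2}$. By the Markov property,
$\E[\bar f(Y_{t+\ell})\mid\F_t]\to0$ in $L^1$, uniformly in $t$. Hence
$\E[\bar f(Y_r)\bar f(Y_t)]\to0$ uniformly over $|t-r|\ge\ell$. At most
$2n\ell=o(n^2)$ pairs $0\le r,t<n$ have $|t-r|<\ell$, and so
\begin{equation}
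\label{bounded}
\frac1n\sum_{t=1}^nf(Y_{t-1})\longrightarrow\E[f(Z)]\quad\text{in }L^2 .
\end{equation}

Next we bound $\E[A_j]$. Since $p=3$, the first three conditional cumulants of
$X_t$ are affine in $X_{t-1}$ with bounded coefficients. For $j\le3$ it
follows that
\[
\E[X_t^j\mid X_{t-1}=x]
=\alpha^jx^j+j\big(\mu+(j-1)s+o(1)\big)x^{j-1}+\sum_{i=0}^{j-2}O(1)\,x^i ,
\]
where the coefficients do not depend on $x$. Take expectations, sum over
$t=1,\dots,n$, discard $\E[X_n^j]\ge0$ on the left, and divide by $nk^{j-1}$:
\[
k(1-\alpha^j)\,\E[A_j]\le\frac knY_0^j
+j\big(\mu+(j-1)s+o(1)\big)\E[A_{j-1}]+\frac Ck\sum_{i=0}^{j-2}\E[A_i].
\]
Here $A_0=1$ and $k(1-\alpha^j)\to j$. By induction on $j$ and \eqref{gamma},
\begin{equation}
\label{upper}
\limsup_n\E[A_j]\le\E[Z^j],\qquad j=1,2,3.
\end{equation}

We finish as in Scheff\'e's lemma. Let
$A_j^K=n^{-1}\sum_{t=1}^n\min(Y_{t-1}^j,K)$, so that $A_j^K\le A_j$. By
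\eqref{bounded}, $A_j^K\to\E[\min(Z^j,K)]$ in $L^1$. With \eqref{upper}, this
gives $\limsup_n\E|A_j-A_j^K|\le\E[(Z^j-K)^+]$. Consequently,
\[
\limsup_n\E\big|A_j-\E[Z^j]\big|\le2\,\E[(Z^j-K)^+],
\]
and the right side tends to zero as $K\to\infty$.

\paragraph{Part b).}
Since $m/k\to\infty$, $c_m\sim k\alpha^m$ and $X_0=o(k)$,
Proposition~\ref{prop:gamma} gives $Z_n\wto Z$. Put $R_t=X_t/(k\alpha^t)$, so
that $R_m=Z_n$. From $\E[X_t]=\alpha^tX_0+\mu_nc_t\le Ck\alpha^t$ we get
$\E[W_t^2]\le Ck\alpha^t$. Moreover,
\[
R_t-R_{t-1}=\frac{\mu_n+W_t}{k\alpha^t},\qquad
\sum_{t>r}\frac1{k\alpha^t}=\alpha^{-r}.
\]
Doob's $L^2$ inequality therefore yields
$\E[\max_{r\le t\le n}(R_t-R_r)^2]\le C\alpha^{-r}$. Taking $r=0$ and $r=m$,
\begin{equation}
\label{flat}
\max_{0\le t\le n}R_t=O_p(1),\qquad \max_{m\le t\le n}|R_t-Z_n|=o_p(1).
\end{equation}
Now $A_j=\sum_{t=1}^nw_tR_{t-1}^j$ with $w_t=\alpha^{j(t-1-n)}/k$, and
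\[
\sum_{t=1}^rw_t=\frac{\alpha^{j(r-n)}-\alpha^{-jn}}{k(\alpha^j-1)}.
\]
This tends to $0$ for $r=m$ and to $1/j$ for $r=n$. Both claims about $A_j$
follow from \eqref{flat}. \qed

\subsection{Proof of Proposition~\ref{prop:clt}}
\label{app:clt}

We may replace $v_t$ by $v_t\mathbf 1_{\{|v_t|\le\varepsilon\}}$, because with
probability tending to one this changes no weight. Use \eqref{affine} and
\eqref{expansion} at the point $-\mathrm{i}v_t\in H$. As $1+X_{t-1}\le CV_t$,
\[
\varphi_t:=\E[e^{\mathrm{i}v_tW_t}\mid\F_{t-1}]
=\exp\Big\{-\tfrac12v_t^2V_t\big(1+O(|v_t|^{p-2})\big)\Big\},
\]
with a nonrandom constant in the $O$ term. For $m\le t\le n$, define
\[
S_t=\sum_{r=m+1}^tv_rW_r,\qquad
\Pi_t=e^{Q_n/2}\prod_{r=m+1}^t\varphi_r,\qquad
L_t=\frac{e^{\mathrm{i}S_t}}{\Pi_t}.
\]
The hypotheses give $\Pi_n\pto1$. Let $\tau$ be the last $t\in\{m,\dots,n\}$
with $|\Pi_t|\ge1/2$; it exists because $\Pi_m\ge1$. Since $|\Pi_t|$ is
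nonincreasing, $\{\tau\ge t\}=\{|\Pi_t|\ge1/2\}\in\F_{t-1}$ for $t>m$. Hence
$(L_{t\wedge\tau})$ is a martingale bounded by $2$, and
\[
\E[L_\tau\mid\F_m]=L_m=e^{-Q_n/2}.
\]
From $\Pi_n\pto1$ we get $\PP(\tau=n)\to1$ and
$L_\tau-e^{\mathrm{i}S_n}\pto0$. This difference is bounded by $3$, so it
tends to zero in $L^1$. The same is then true of its conditional expectation
given $\F_m$. \qed

\subsection{Proof of Theorem~\ref{main}}
\label{app:main}

When $\gamma=1$, we have $\alpha^k\ge2$, so
$\rho_n\ge(k/n)\,2^{n/(2k)}\to\infty$ and $A_0/h\le n/(k\alpha^n)\to0$. When
$\gamma=-1$, we have $A_0/h=1/k\to0$.

Fix $\theta\in\mathbb R^2$. Then $\theta'd_n=\sum_{t=1}^nv_tW_t$ with
$v_t=(\theta_1Y_{t-1}+\theta_2)/\sqrt{Nh}$. In both regimes $h\to\infty$, and
$A_1,A_2,A_3$ are $O_p(1)$ by Proposition~\ref{prop:sums}. Hence
\begin{gather}
\label{weights}
\max_{t\le n}v_t^2\le\sum_{t=1}^nv_t^2
=\frac{\theta_1^2A_2+2\theta_1\theta_2A_1+\theta_2^2A_0}{h}\pto0,\\
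\label{variance}
\sum_{t=1}^nv_t^2V_t
=\beta_n\big(\theta_1^2A_3+2\theta_1\theta_2A_2+\theta_2^2A_1\big)
+\delta_n\sum_{t=1}^nv_t^2 .
\end{gather}

\paragraph{Part a).}
By Proposition~\ref{prop:sums}\,a), the sum \eqref{variance} converges in
probability to $\theta'\Sigma\theta$. Proposition~\ref{prop:clt}, with $m=0$
and $Q_n=\theta'\Sigma\theta$, gives $d_n\wto\mathcal N(0,\Sigma)$. The matrix
in \eqref{normal} converges in probability to $\Omega$, and
$\det\Omega=\V(Z)=\mu s>0$. Solving \eqref{normal} gives the stated limit. The
first row of $\Omega^{-1}$ is $(1,-\mu)/(\mu s)$, so by \eqref{gamma} the
first coordinate has variance
\[
\frac{\sigma^2\,\E[Z(Z-\mu)^2]}{(\mu s)^2}
=\frac{2s\cdot\mu s(\mu+2s)}{(\mu s)^2}
=2\Big(\frac{\sigma^2}{\mu}+1\Big).
\]

\paragraph{Part b).}
Let $m=\lfloor n/2\rfloor$ and, for $z\ge0$,
\[
q(z)=\sigma^2\int_0^z(\theta_1y+\theta_2)^2\,\mathrm dy
=\sigma^2\Big(\frac{\theta_1^2z^3}{3}+\theta_1\theta_2z^2+\theta_2^2z\Big).
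\]
By Proposition~\ref{prop:sums}\,b) and \eqref{weights}, the terms of
\eqref{variance} with $t\le m$ sum to $o_p(1)$, and those with $t>m$ sum to
$q(Z_n)+o_p(1)$. Apply Proposition~\ref{prop:clt} from date $0$, with weights
$v_t\mathbf 1_{\{t\le m\}}$ and $Q_n=0$. Since $\theta$ is arbitrary, the
first $m$ terms of $d_n$ sum to $o_p(1)$. Apply it next from date $m$, with
the $\F_m$-measurable variable $Q_n=q(Z_n)$. For every real $\omega$,
\[
\E\big[e^{\mathrm{i}\omega Z_n+\mathrm{i}\theta'd_n}\big]
=\E\big[e^{\mathrm{i}\omega Z_n-q(Z_n)/2}\big]+o(1)
\longrightarrow\E\big[e^{\mathrm{i}\omega Z-q(Z)/2}\big].
\]
Thus $(Z_n,d_n')\wto(Z,\ \sigma Z^{3/2}U_1,\ \sigma Z^{1/2}U_2)$, where
$(U_1,U_2)$ is centered Gaussian and independent of $Z$, with variances $1/3$
and $1$ and covariance $1/2$.

Let $T_n$ be the vector on the left side of the limit in Part b). Since
$A_0\sqrt{N/h}=1/\rho_n$, equation \eqref{normal} becomes
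\[
\begin{bmatrix}A_2&A_1/A_0\\A_1&1\end{bmatrix}T_n=d_n .
\]
By Proposition~\ref{prop:sums}\,b) and $A_0=n/k\to\infty$,
\[
\begin{bmatrix}A_2&A_1/A_0\\A_1&1\end{bmatrix}
=\begin{bmatrix}Z_n^2/2&0\\Z_n&1\end{bmatrix}+o_p(1).
\]
As $Z>0$ almost surely, the continuous mapping theorem gives
\[
T_n\wto\sigma\begin{bmatrix}2Z^{-1/2}U_1\\ Z^{1/2}(U_2-2U_1)\end{bmatrix}.
\]
This is the stated limit, because $G_1=\sqrt3\,U_1$ and
$G_2=\sqrt3\,(U_2-2U_1)$ have unit variances and covariance $-1/2$.

Finally, let $D_n=(\hat\mu_n-\mu_n)/\rho_n$. Its limit has no atom at zero and
$\rho_n\to\infty$, so $|\hat\mu_n-\mu_n|\pto\infty$. If $D_n^*$ is an
independent copy of $D_n$, Fatou's lemma for weak convergence gives
\[
\liminf_n\frac{\V(\hat\mu_n-\mu_n)}{\rho_n^2}
=\liminf_n\tfrac12\,\E[(D_n-D_n^*)^2]
\ge\V\Big(\frac{\sigma}{\sqrt3}Z^{1/2}G_2\Big)=\frac{\sigma^2\mu}{3}>0 .
\]
Hence $\V(\hat\mu_n-\mu_n)\to\infty$. \qed

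\end{document}
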